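\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}

\newcommand{\R}{\mathbb R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ratio}{\operatorname{Ratio}}
\newcommand{\one}{\mathbf 1}

\title[Optimality of complex Lieb--Thirring inequalities]{A short proof of
the optimality of Lieb--Thirring type inequalities for complex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\"ogli and Petpradittha showed that the weighted Lieb--Thirring inequalities
for complex potentials are optimal in dimensions $d\ge2$, by proving
divergence rates for eigenvalue sums of $-\Delta+ih\one_{\{|x|<1\}}$ as
$h\to\infty$. Their proof rests on complex asymptotics of Bessel functions
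that are uniform in the order. We give a short self-contained proof of a
stronger statement. It consists of one integration by parts, one application
of Rouch\'e's theorem, and Sturm's comparison theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Known results}
Consider $-\Delta+V$ in $L^2(\R^d)$ with a complex potential $V$. Sums over
$\lambda$ run over its discrete eigenvalues, repeated according to algebraic
multiplicity. For $p>0$ and $f\colon[0,\infty)\to[0,\infty)$ put
\[
 \delta(\lambda)=\operatorname{dist}(\lambda,[0,\infty)),\qquad
 \rho(\lambda)=\log\frac{|\lambda|}{\delta(\lambda)},\qquad
 F(x)=\int_0^x f(t)\,dt,
\]
\[
 \Ratio(V,f)=\frac1{\|V\|_p^p}\sum_\lambda
 \frac{\delta(\lambda)^p}{|\lambda|^{d/2}}\,f(\rho(\lambda)).
\]
For $p\ge d/2+1$ and $\tau>0$, Frank, Laptev, Lieb and Seiringer \cite{FLLS}
proved
\begin{equation}\label{FLLS}
 \sum_{|\Im\lambda|\ge\tau\Re\lambda}|\lambda|^{p-d/2}
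 \le C_{p,d}\,(1+2/\tau)^p\,\|V\|_p^p .
\end{equation}
For the same $p$, the quantity $\Ratio(V,f)$ is bounded uniformly in $V$ if
$f$ is positive, continuous, non-increasing and integrable. This is due to
Demuth, Hansmann and Katriel \cite{DHK} for exponential $f$, and to B\"ogli
\cite{B} in general.

Integrability cannot be dropped. The counterexample is
\[
 V_h=ih\one_B,\qquad B=\{x\in\R^d:|x|<1\},\qquad h\to\infty .
\]
For $d=1$ this was shown by B\"ogli and \v Stampach \cite{BS} when
$f\equiv1$, and by B\"ogli \cite{B} in general. For $d\ge2$, B\"ogli,
Petpradittha and \v Stampach \cite{BPS} obtained
$\Ratio(V_h,1)\ge C(\log h)^\varepsilon$ for $0<\varepsilon<1$. The best
result we know of is the following theorem of B\"ogli and Petpradittha, which
also answers a question of Cuenin and Frank \cite[Question~2]{CF}.

\begin{theoremA}[{\cite[Theorems 2.1 and 2.4]{BP}}]
Let $d\ge2$ and $p\ge d/2$, with $p>1$ if $d=2$. Let $0<\varepsilon<1\le x_0$,
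and let $w\ge1$ be a function with $w(h)\to\infty$ as $h\to\infty$. There are
$C_{p,d}>0$ and $h_*$ such that, for all $h\ge h_*$ and all continuous $f>0$,
the following hold.
\begin{enumerate}
\item[(i)] If $f$ is non-increasing and not integrable, then
\[
 \Ratio(V_h,f)\ge C_{p,d}\Bigl(\frac{F(\varepsilon\log h)}{w(h)}-f(0)w(h)\Bigr).
\]
\item[(ii)] If $f$ is non-decreasing and $f(\log t^2)/t$ is monotonic for
$t\ge x_0$, then
\[
 \Ratio(V_h,f)\ge \frac{C_{p,d}}{w(h)}
 \Bigl(F(\varepsilon\log h)-F\bigl(\tfrac\varepsilon2\log h\bigr)\Bigr).
\]
\end{enumerate}
\end{theoremA}

The only proof known to us is the one in \cite{BP}, which builds on the
analysis in \cite{BPS}. There, uniform expansions of Bessel functions are
derived from Nicholson's integral, and the Bessel phase function is continued
to a complex sector. The roots of the characteristic equation are then located
in two stages, on index sets governed by two slowly varying auxiliary
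functions.

\subsection*{What is new}
Our main contribution is a short proof that needs none of this. It also gives
more.

\begin{theorem}\label{main}
Let $d\ge2$ and $p>0$. There are positive constants $A=A(d)$, $h_0=h_0(d)$ and
$c=c(p,d)$ such that, for $h\ge h_0$ and $\Lambda_h=\log h-2\log\log h-A$,
\begin{equation}\label{window}
 \Ratio(V_h,\one_{[t,t+1]})\ge c\qquad\text{for all }t\in[A,\Lambda_h].
\end{equation}
Moreover, for $h\ge h_0$ and every $f\ge0$,
\begin{align}
 \Ratio(V_h,f)&\ge c\bigl(\tfrac12F(\log h)-(A+1)f(0)\bigr)
 &&\text{if $f$ is non-increasing},\label{dec}\\
 \Ratio(V_h,f)&\ge c\bigl(F(\Lambda_h)-F(A)\bigr)
 &&\text{if $f$ is non-decreasing}.\label{inc}
\end{align}
\end{theorem}

Theorem~A follows with $C_{p,d}=c/2$. Indeed, it suffices to choose
$h_*\ge h_0$ so that, for all $h\ge h_*$,
\[
 w(h)\ge2(A+1),\qquad A\le\tfrac\varepsilon2\log h,\qquad
 \varepsilon\log h\le\Lambda_h ,
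\]
and this choice does not depend on $f$.

Thus Theorem~\ref{main} removes the loss $w$ uniformly in $f$, allows
$\varepsilon=1$ in (i), and removes the hypothesis on $f(\log t^2)/t$ in (ii).
For $f(t)=e^{\xi t}$ with $\xi>0$ it gives the rate $(h/\log^2h)^\xi$, in place
of the rate $h^{\varepsilon\xi}$ in \cite{BP}. In Section~\ref{compl} we also
recover the sharpness of the $\tau$-dependence in \eqref{FLLS}, and we show
that $F(\log h)$ is the exact rate in \eqref{dec} when $p>d/2+1$. We do not
revisit the gluing construction \cite[Theorem~2.9]{BP} or the results of
\cite{BP} on Jacobi operators.

\subsection*{The idea}
As in \cite{BPS,BP}, we separate variables and match logarithmic derivatives
at $|x|=1$. We attach one eigenvalue to each \emph{real} zero $a$ of $J_\nu$ in
a suitable range, without ever locating $a$. Bessel's equation does not
oscillate along nearly vertical lines in the complex plane. On such a line we
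can therefore freeze its coefficient. The same estimate then handles the
interior solution, which vanishes at $a$, and the exterior solution, which
vanishes at $i\infty$.

Integrating an equation along complex segments is a classical device, going
back to Hille's Green's transform; see \cite{H}. Rouch\'e's theorem was used
for the one-dimensional step potential by Cuenin \cite{C}, who reached the
corresponding energy scale $|\lambda|\asymp h^2/\log^2h$.

\section{The radial equation}

The potential $V_h$ is bounded and compactly supported, so the spectrum of
$-\Delta+V_h$ outside $[0,\infty)$ is discrete. The numerical range lies in
$[0,\infty)+i[0,h]$, so $\delta(\lambda)=\Im\lambda$ for every eigenvalue. All
roots and logarithms below are principal.

Fix an integer $\ell\ge1$, and put $\nu=\ell+d/2-1$ and $L=\nu^2-1/4>0$. The
functions
\[
 u(z)=\sqrt z\,J_\nu(z),\qquad v(z)=\sqrt z\,H^{(1)}_\nu(z)
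\]
are holomorphic in $\Re z>0$ and solve
\begin{equation}\label{ode}
 y''+q(z)y=0,\qquad q(z)=1-L/z^2 .
\end{equation}
We need only two further textbook facts, both for \emph{fixed} $\nu$
\cite[\S\S10.2, 10.17]{DLMF}. First, $z^{-\nu}J_\nu(z)$ is an entire function
of $z^2$ with real coefficients. Second, $v(z)$ and $v'(z)$ are
$O_\nu(e^{-\Im z})$ as $z\to\infty$ in the first quadrant.

Suppose that $\Re m$, $\Re k$ and $\Im k$ are positive, that $k^2=m^2+ih$,
that $u(m)v(k)\ne0$, and that
\begin{equation}\label{match}
 m\,\frac{u'(m)}{u(m)}=k\,\frac{v'(k)}{v(k)} .
\end{equation}
For a spherical harmonic $Y\neq0$ of degree $\ell$ and $r=|x|$, define
\[
 \Phi(x)=r^{-(d-1)/2}\,Y(x/r)\cdot
 \begin{cases}u(mr)/u(m),&r\le1,\\ v(kr)/v(k),&r\ge1.\end{cases}
\]
In $B$, this is the polynomial $r^\ell Y(x/r)$ times an entire function of
$r^2$. It decays exponentially, and by \eqref{match} it is $C^1$ across $r=1$.
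By \eqref{ode}, it solves $(-\Delta+V_h)\Phi=k^2\Phi$ in the sense of
distributions. Hence $\Phi\in W^{2,2}(\R^d)$ is an eigenfunction, for every
such $Y$. We call $\lambda=k^2$ an \emph{eigenvalue of degree $\ell$}.

Write $\omega=\sqrt q$. In a half-plane $\Re z\ge b$ with $b\ge2\nu$ we have
\begin{equation}\label{qbounds}
 |q-1|\le\frac14,\qquad |\arg q|\le\frac\pi6,\qquad
 |\omega'|\le|q'|\le\frac1{2b}.
\end{equation}
The following lemma computes both sides of \eqref{match}.

\begin{lemma}\label{freeze}
Let $b\ge2\nu$, $1\le T\le\infty$, and $\gamma=ie^{i\theta}$ with
$-\pi/6\le\theta\le\pi/6$. Suppose that $z_s=z+s\gamma$ satisfies
$\Re z_s\ge b$ for $0\le s<T$. Let $y\not\equiv0$ be a solution of \eqref{ode}
such that $y(z_s)\to0$ and $y'(z_s)$ stays bounded as $s\to T$. Then
$y(z)\ne0$ and
\[
 \Bigl|\frac{y'(z)}{y(z)}-i\omega(z)\,\frac{1+E}{1-E}\Bigr|\le\frac8b,
 \qquad
 E=\begin{cases}e^{2i\omega(z)\gamma T},&T<\infty,\\0,&T=\infty.\end{cases}
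\]
\end{lemma}

\begin{proof}
The function $U(s)=y(z_s)$ solves $U''=QU$ with $Q(s)=e^{2i\theta}q(z_s)$. By
\eqref{qbounds} we have $\Re Q\ge0$, so
\[
 (|U|^2)''=2|U'|^2+2(\Re Q)|U|^2\ge0 .
\]
A non-negative convex function that tends to $0$ at the right endpoint is
non-increasing. Hence $U(0)\ne0$, and we may normalise so that $U(0)=1$ and
$|U|\le1$.

Let $\sigma=\sqrt{Q(0)}=-i\gamma\omega(z)$. Since $|\sigma|^2\ge3/4$ and
$|\arg\sigma|\le\pi/4$, we have $\Re\sigma\ge1/2$. In particular,
$E=e^{-2\sigma T}$ satisfies $|E|\le1/2$. The function
\[
 \phi(s)=\frac{e^{-\sigma s}-Ee^{\sigma s}}{1-E}
\]
solves $\phi''=Q(0)\phi$, with $\phi(0)=1$ and $|\phi(s)|\le4e^{-s/2}$ on
$[0,T)$. As $s\to T$, it tends to $0$ and its derivative stays bounded.
Integrating $(U'\phi-U\phi')'=(Q-Q(0))U\phi$ over $[0,T)$ and using
\eqref{qbounds}, we obtain
\[
 |U'(0)-\phi'(0)|\le\int_0^\infty\frac{s}{2b}\cdot4e^{-s/2}\,ds=\frac8b .
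\]
Finally, $U'(0)=\gamma\,y'(z)/y(z)$ and
$\phi'(0)=i\gamma\omega(z)(1+E)/(1-E)$.
\end{proof}

\section{One eigenvalue for each real zero}

\begin{proposition}\label{one}
There is an absolute constant $M\geq 3$ with the following property. Let
$h\ge3$, and let $a\ge4\nu$ be a zero of $u$ with
\begin{equation}\label{range}
 M\sqrt h\le a\le\frac{h}{M\log h}.
\end{equation}
Then $-\Delta+V_h$ has an eigenvalue $\lambda=m^2+ih$ of degree $\ell$ with
\[
 a-2<\Re m<a,\qquad \Im\lambda\ge\frac h2,\qquad |\lambda|\le2a^2,\qquad
 \Bigl|\rho(\lambda)-\log\frac{a^2}h\Bigr|\le\frac1{10}.
\]
\end{proposition}

\begin{proof}
We take $M$ large. All $O$-constants in this proof are absolute; in
particular, they do not depend on $M$ or $\nu$. Since $a\ge4\nu$,
\[
 \omega_0:=\omega(a)\in[0.9,1],\qquad
 \eta:=\frac{h}{4(a^2-L)}\in\Bigl[\frac h{4a^2},\frac h{3a^2}\Bigr].
\]
From \eqref{range} and $\log^2h\le3\sqrt h$ we get
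\begin{equation}\label{small}
 \frac2h\le\eta\le\frac1{3M^2},\qquad
 \frac1a\le\frac{4\eta}M,\qquad
 \frac{\log^2h}a\le\frac3M .
\end{equation}

\emph{Step 1: a change of variable.}
For $\zeta$ in the disc $D=\{|\zeta-i|\le1/2\}$, set
\[
 m=a+\frac{i}{2\omega_0}\log(\eta\zeta),\qquad
 \lambda=m^2+ih,\qquad k=\sqrt\lambda .
\]
Thus $e^{2i\omega_0(a-m)}=\eta\zeta$. Since $0<\arg\zeta<\pi$ and
$h^{-1}\le\eta|\zeta|\le M^{-2}$,
\begin{equation}\label{position}
 0<\Re(a-m)<2,\qquad \log M\le\Im(a-m)\le\log h .
\end{equation}
In particular, $m=a+O(\log h)$ and $|\Im m^2|\le2a\log h\le2h/M$. Also
$h\le a^2/M^2$. Therefore
\begin{equation}\label{size}
 \frac ma,\quad\frac ka,\quad\frac{\Im\lambda}h
 \qquad\text{are all}\quad1+O(1/M).
\end{equation}
It follows that $\Re m\ge a/2$, $\Re k\ge a/2$ and $\Im k>0$. By
\eqref{position} and \eqref{size}, the four bounds in the proposition hold for
every $\zeta\in D$. It remains to find $\zeta\in D$ for which \eqref{match}
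holds.

\emph{Step 2: the logarithmic derivatives.}
Apply Lemma~\ref{freeze}, with $b=a/2$, to $u$ on the segment from $m$ to $a$,
and to $v$ on the ray from $k$ to $k+i\infty$. By \eqref{position}, the
segment is long and steep enough when $M$ is large. We obtain $u(m)v(k)\ne0$
and
\begin{equation}\label{logder}
 \frac{u'(m)}{u(m)}=i\omega(m)\frac{1+E}{1-E}+O(1/a),\qquad
 \frac{v'(k)}{v(k)}=i\omega(k)+O(1/a),
\end{equation}
where $E=e^{2i\omega(m)(a-m)}$. By \eqref{qbounds},
$\omega(m)-\omega_0=O(a^{-1}\log h)$, so
$E=\eta\zeta\exp\bigl(O(a^{-1}\log^2h)\bigr)$. With \eqref{small}, this gives
\begin{equation}\label{inner}
 \frac{1+E}{1-E}=1+2\eta\zeta+O(\eta/M).
\end{equation}
By \eqref{qbounds} and \eqref{size}, the quotient $k\omega(k)/(m\omega(m))$ is
close to $1$. Its square is
\[
 \frac{k^2-L}{m^2-L}=1+\frac{ih}{m^2-L}=1+4i\eta+O(\eta/M).
\]
Hence
\begin{equation}\label{outer}
 \frac{k\omega(k)}{m\omega(m)}=1+2i\eta+O(\eta/M).
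\end{equation}

\emph{Step 3: Rouch\'e's theorem.}
Combining \eqref{logder}--\eqref{outer} with $1/a=O(\eta/M)$, we find that,
uniformly on $D$,
\[
 G(\zeta):=\frac1{2i\eta\,m\,\omega(m)}
 \Bigl(m\frac{u'(m)}{u(m)}-k\frac{v'(k)}{v(k)}\Bigr)=\zeta-i+O(1/M).
\]
The function $G$ is holomorphic in a neighbourhood of $D$. For large $M$ the
error term has modulus less than $1/2$, so $G$ has a zero in $D$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Choose $A\ge2\log(2M)$, large in terms of $d$. Then choose $h_0\ge3$ so that
$\Lambda_h\ge\max\{A,\frac12\log h\}$ for $h\ge h_0$. Let $h\ge h_0$ and
$t\in[A,\Lambda_h]$, and put $K=\sqrt{he^t}$. Then $K\ge e^{A/2}$ is large,
and every $a\in[K,2K]$ satisfies \eqref{range}.

Let $1\le\ell\le K/5$, so that $\nu\le K/4$. On $[K,\infty)$ the function $u$
is real and $1/4<q<1$. By Sturm's comparison theorem, its zeros there are at
least $\pi$ apart, and every subinterval of length $2\pi$ contains one. So $u$
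has at least $K/30$ zeros $a$ in $[\frac54K,\frac32K]$. Each of them satisfies
\[
 t+0.4\le\log(a^2/h)\le t+0.9 .
\]
For each of them, Proposition~\ref{one} gives an eigenvalue of degree $\ell$
with
\begin{equation}\label{good}
 \Im\lambda\ge h/2,\qquad|\lambda|\le5K^2,\qquad t\le\rho(\lambda)\le t+1 .
\end{equation}
For fixed $\ell$ these eigenvalues are distinct, because the corresponding
numbers $\Re m$ are positive and distinct.

The space of spherical harmonics of degree $\ell$ has dimension at least
$\binom{\ell+d-2}{d-2}\ge\ell^{d-2}/(d-2)!$, and eigenfunctions of different
degrees are orthogonal. So the number of eigenvalues satisfying \eqref{good},
counted with multiplicity, is at least
\[
 \frac K{30}\sum_{1\le\ell\le K/5}\frac{\ell^{d-2}}{(d-2)!}\ge c_dK^d
\]
with $c_d>0$. Since $\|V_h\|_p^p=|B|h^p$, we conclude that
\[
 \Ratio(V_h,\one_{[t,t+1]})\ge
 \frac{c_dK^d}{|B|h^p}\cdot\frac{(h/2)^p}{(5K^2)^{d/2}}
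 =\frac{c_d}{2^p\,5^{d/2}\,|B|}=:c .
\]
This is \eqref{window}.

Now let $f\ge0$ be monotone. For all $x\ge0$,
\[
 f(x)\ge\int_A^{\Lambda_h}\min\{f(t),f(t+1)\}\,\one_{[t,t+1]}(x)\,dt .
\]
By Tonelli's theorem and \eqref{window},
\[
 \Ratio(V_h,f)\ge c\int_A^{\Lambda_h}\min\{f(t),f(t+1)\}\,dt .
\]
If $f$ is non-decreasing, this is \eqref{inc}. If $f$ is non-increasing, the
integral equals $F(\Lambda_h+1)-F(A+1)$. In that case $F$ is concave and
non-decreasing with $F(0)=0$, so
\[
 F(\Lambda_h+1)\ge F(\tfrac12\log h)\ge\tfrac12F(\log h),\qquad
 F(A+1)\le(A+1)f(0).
\]
This gives \eqref{dec} and completes the proof of Theorem~\ref{main}, and
hence of Theorem~A. \qed

\section{Two complements}\label{compl}

\subsection*{The constant in the cone inequality}
Let $0<\tau\le e^{-A-1}$ and $t=\log(1/\tau)-1$. Take any $h\ge h_0$ with
$\Lambda_h\ge t$. Eigenvalues with $\rho(\lambda)\in[t,t+1]$ satisfy
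$\Im\lambda\ge\tau\Re\lambda$ and $|\lambda|\ge(e\tau)^{-1}\Im\lambda$. So
\eqref{window} gives
\[
 \sum_{|\Im\lambda|\ge\tau\Re\lambda}|\lambda|^{p-d/2}
 \ge c\,(e\tau)^{-p}\,\|V_h\|_p^p .
\]
Thus the order $\tau^{-p}$ in \eqref{FLLS} cannot be improved as $\tau\to0$.
This recovers \cite[Theorem~2.11]{BP}.

\subsection*{The rate $F(\log h)$ is exact}
Let $p>p_0:=d/2+1$ and $h\ge3$, and let $f\ge0$ be non-increasing. We claim
that
\begin{equation}\label{upper}
 \Ratio(V_h,f)\le C\bigl(F(\log h)+f(0)\bigr),
\end{equation}
where $C$ denotes constants depending only on $p$ and $d$. Together with
\eqref{dec}, this shows that $\Ratio(V_h,f)\asymp F(\log h)$ as $h\to\infty$
whenever $f$ is not integrable.

For an integer $n\ge0$, let $S_n$ be the set of eigenvalues with
$n\le\rho(\lambda)<n+1$. Inequality \eqref{FLLS}, with exponent $p_0$ and
$\tau=e^{-n-1}$, gives
\[
 \sum_{\lambda\in S_n}\frac{(\Im\lambda)^{p_0}}{|\lambda|^{d/2}}
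 \le e^{-np_0}\sum_{\lambda\in S_n}|\lambda|^{p_0-d/2}\le Ch^{p_0}.
\]
Frank \cite{F} proved that, for $d\ge2$, every eigenvalue
$\lambda\notin[0,\infty)$ of $-\Delta+V$ satisfies
$|\lambda|^{1/2}\le C_d\int|V|^{(d+1)/2}$. For $V_h$ this reads
$|\lambda|\le Ch^{d+1}$. Hence $\Im\lambda\le Ch\min\{1,h^de^{-n}\}$ on $S_n$,
and
\[
 \Ratio(V_h,f)\le C\sum_{n\ge0}f(n)\min\{1,h^de^{-n}\}^{p-p_0}.
\]
The terms with $n\le d\log h$ sum to at most
$f(0)+F(d\log h)\le f(0)+dF(\log h)$. The remaining terms sum to at most
$Cf(0)$. This proves \eqref{upper}.

\end{document}
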